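\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[Spectral stability in Reifenberg-flat domains]{A short proof of spectral stability for the Dirichlet and Neumann Laplacian in Reifenberg-flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemenant, Milakis and Spinolo showed that the Dirichlet and Neumann eigenvalues of sufficiently flat Reifenberg domains are H\"older continuous in the Hausdorff distance, with any prescribed exponent below one. We give one elementary proof for both problems. It consists in composing eigenfunctions with an explicit diffeomorphism close to the identity. The compositions are used first to show that a thin boundary strip carries little energy, and then as test functions on the perturbed domain. No extension theorem and no elliptic regularity is needed, and the assumptions on perimeter and connectedness disappear.
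\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
The dimension $N\ge 2$ is fixed throughout. For a bounded open set $\Omega\subseteq\R^N$ on which the two spectra are discrete, we list the Dirichlet and Neumann eigenvalues of the Laplacian, with multiplicity, as
$$
0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots,
\qquad
0=\mu_1(\Omega)\le\mu_2(\Omega)\le\dots
$$
We ask how far these numbers can move when the domain is perturbed in the Hausdorff distance $d_H$. Lemenant, Milakis and Spinolo~\cite{LMS}, extending a result of~\cite{LM} on $\lambda_1$, studied this question in the following class.

\begin{defin}\label{d:reif}
Let $0<\eps<1/2$ and $r_0>0$. A nonempty open set $\Omega\subseteq\R^N$ is called an $(\eps,r_0)$-Reifenberg-flat domain if each $z\in\partial\Omega$ has two properties.
\begin{itemize}
\item[i)] For $0<r\le r_0$, some hyperplane $P(z,r)$ through $z$ satisfies
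$$d_H\big(\partial\Omega\cap B(z,r),\,P(z,r)\cap B(z,r)\big)\le\eps r.$$
\item[ii)] Of the two components of $\{y\in B(z,r_0): d(y,P(z,r_0))\ge 2\eps r_0\}$, one lies in $\Omega$ and one in the complement $\Omega^c$.
\end{itemize}
\end{defin}

To treat the two problems together, given domains $\Omega_a$ and $\Omega_b$ we write
\begin{equation}\label{e:delta}
\begin{array}{lll}
\sigma_n:=\lambda_n, & \delta:=d_H(\Omega_a^c,\Omega_b^c) & \text{in the Dirichlet case,}\\[3pt]
\sigma_n:=\mu_n, & \delta:=\max\{d_H(\Omega_a^c,\Omega_b^c),\,d_H(\Omega_a,\Omega_b)\} & \text{in the Neumann case.}
\end{array}
\end{equation}

\begin{theo}[Dirichlet and Neumann Problems]\label{t:main}
For every $\alpha\in\,]0,1[$ there is $\eps=\eps(\alpha,N)>0$ with the following property. Let $\Omega_a,\Omega_b\subseteq\R^N$ be bounded $(\eps,r_0)$-Reifenberg-flat domains. Then their Dirichlet and Neumann spectra are discrete. Given $n\ge1$, let $\Lambda$ be any positive number with $\Lambda\ge\min\{\sigma_n(\Omega_a),\sigma_n(\Omega_b)\}$, and set $\ell:=\min\{r_0,\Lambda^{-1/2}\}$. If $\delta\le 6^{-1/\alpha}\eps\ell$, then
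\begin{equation}\label{e:main}
|\sigma_n(\Omega_a)-\sigma_n(\Omega_b)|\le 18\,\Lambda\Big(\frac{\delta}{\eps\ell}\Big)^{\alpha}.
\end{equation}
\end{theo}

This contains the two main estimates of~\cite[Theorems 2 and 5]{LMS}, which read as follows.

\begin{cor}\label{c:lms}
Let $\alpha$, $\eps$, $\Omega_a$, $\Omega_b$ be as in Theorem~\ref{t:main} and let $L:=\max\{\Hh^{N-1}(\partial\Omega_a),\Hh^{N-1}(\partial\Omega_b)\}$. There is $C=C(\alpha,r_0,N)$ for which the following hold.
\begin{itemize}
\item[(i)] Let $\gamma_n$ be the $n$-th Dirichlet eigenvalue of a ball $B_0\subseteq\Omega_a\cap\Omega_b$. If $\delta\le\delta_0(\gamma_n,\alpha,r_0,N)$, then
$$|\lambda_n(\Omega_a)-\lambda_n(\Omega_b)|\le Cn\gamma_n(1+\gamma_n^{N/2})L\delta^\alpha.$$
\item[(ii)] Let $\mu_n^*:=\max\{\mu_n(\Omega_a),\mu_n(\Omega_b)\}$ and $\gamma(N):=\max\{\frac N2,\frac2{N-1}\}$. If $\delta\le\delta_0(\mu_n^*,\alpha,r_0,N)$, then
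$$|\mu_n(\Omega_a)-\mu_n(\Omega_b)|\le Cn\big(1+\sqrt{\mu_n^*}\big)^{2\gamma(N)+2}L\delta^\alpha.$$
\end{itemize}
\end{cor}

We comment on the statement and on earlier work.

First, \eqref{e:main} involves neither the perimeter nor the diameter, and the domains may be disconnected. In particular, it applies to flat snowflakes, for which $L=+\infty$.

Second, the flatness threshold is written $\eps(\alpha)$ in~\cite{LMS}. Ours depends on the fixed dimension, and we claim no uniformity in $N$. The threshold produced by the argument of~\cite{LMS} depends on $N$ too, see Remark~\ref{r:dim}.

Third, the proofs in~\cite{LMS} estimate the energy of an eigenfunction in every small boundary ball and then sum over a covering. For the Dirichlet problem this takes a monotonicity formula of Alt--Caffarelli--Friedman type. For the Neumann problem it takes a decay theorem proved by compactness and the extension theorem of~\cite{LMS2}. Both cases use $L^\infty$ bounds. The energy near the boundary can also be controlled through the $W^{1,p}$ theory of Byun and Wang~\cite{BW1,BW2}. We use none of these results. Our only tools are the chain rule and the density of smooth functions in $H^1$, the interior Rellich theorem, and the min-max principle.

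Finally, the argument has clear antecedents. Davies~\cite{Davies} derived the stability of Dirichlet eigenvalues from decay estimates in boundary strips, which he obtained from Hardy's inequality. Burenkov and Davies~\cite{BD} compared Neumann eigenvalues of H\"older graph domains by means of diffeomorphisms that push a domain into itself. Testing the minimality of a solution against a displaced copy of itself is Savar\'e's form of the translation method in Lipschitz domains~\cite{Savare}, applied to domain perturbations in~\cite{SS}. A Reifenberg-flat domain need not have a direction that points inwards at all small scales. The point of this paper is that a different field of directions may be used at each scale, and that the resulting one-scale inequality can be iterated.

For completeness we also prove the Lipschitz result~\cite[Theorem 4]{LMS}. Here the construction of~\cite{BD} suffices by itself, and we claim no novelty. We need only the interior half of the cone condition imposed in~\cite{LMS}.

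\begin{defin}\label{d:cone}
Let $\rho>0$ and $\theta\in\,]0,\pi]$. An open set $\Omega$ satisfies the $(\rho,\theta)$-cone condition if to each $z\in\partial\Omega$ corresponds a unit vector $\nu$ such that $x+\xi\in\Omega$ whenever $x\in\Omega\cap B(z,3\rho)$, $|\xi|<\rho$ and $\xi\cdot\nu>|\xi|\cos\theta$.
\end{defin}

\begin{theo}[Dirichlet Problem in Lipschitz domains]\label{t:lip}
Let $\Omega_a$ and $\Omega_b$ satisfy the $(\rho,\theta)$-cone condition, contain a ball $B_0$ with Dirichlet eigenvalues $\gamma_n$, and lie in a ball of radius $R$. There are positive constants $C$ and $\delta_0$, depending only on $\rho,\theta,N,R$, such that $\delta:=d_H(\Omega_a^c,\Omega_b^c)\le\delta_0$ implies
$$|\lambda_n(\Omega_a)-\lambda_n(\Omega_b)|\le C\gamma_n\delta\qquad\text{for all }n\ge1.$$
\end{theo}

\subsection{Outline}
Fix a small number $\kappa$ and take $\eps=\kappa^2$. The proof of Theorem~\ref{t:main} has three parts.
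\begin{enumerate}
\item[(i)] For each scale $r$, a convolution of the characteristic function of $\Omega$ gives a diffeomorphism $T_r$ that moves $\partial\Omega$ by more than $\kappa r$, fixes the points at distance at least $r$ from $\partial\Omega$, and satisfies $|\nabla T_r-I|\le C\kappa$ (Section~\ref{s:prel}).
\item[(ii)] Let $u$ be a combination of eigenfunctions, and let $E(r)$ be its energy in the boundary strip of width $r$. For $r=\delta/\kappa$, the function $u\circ T_r$ is admissible on the other domain, and its Rayleigh quotient exceeds $\sigma_n(\Omega)$ by at most a multiple of $E(r)$ (Section~\ref{s:red}).
\item[(iii)] Comparing $u$ with $u\circ T_r$ on $\Omega$ itself gives $E(\kappa r)\le C\kappa\,(E(r)+\Lambda^{3/2}r)$. As $C$ does not depend on $\kappa$, iteration yields $E(r)=O(r^\alpha)$ (Section~\ref{s:stab}).
\end{enumerate}

\subsection{Notation}
Unless other arguments are displayed, the letter $C$ stands for positive constants that depend on $N$ alone. In particular, they never depend on $\kappa$. Balls $B(x,r)$ are open, and matrices carry the operator norm. Given $\Omega$, we write
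$$
s(x):=d(x,\Omega^c)-d(x,\Omega),\qquad W_r:=\{0<s<r\},\qquad \|\cdot\|_2:=\|\cdot\|_{L^2(\Omega)}.
$$
The signed distance $s$ is $1$-Lipschitz, $|s|=d(\cdot,\partial\Omega)$, and $\Omega=\{s>0\}$.

\section{Preliminary results}\label{s:prel}
Until the end of Section~\ref{ss:decay}, $\Omega$ is a bounded $(\eps,r_0)$-Reifenberg-flat domain with
$$\eps=\kappa^2,\qquad 0<\kappa\le\kappa_0(N).$$
The constant $\kappa_0(N)$ is chosen to meet finitely many smallness conditions that appear below.

We first check that property ii) passes to all smaller scales. This observation is due to Kenig and Toro, see~\cite[Lemma 5]{LMS2}.

\begin{lem}\label{l:flat}
For $z\in\partial\Omega$ and $0<r\le r_0$ there is a unit vector $\nu$ such that the caps $B^\pm:=\{y\in B(z,r):\pm(y-z)\cdot\nu>\eps r\}$ satisfy $B^+\subseteq\Omega$ and $B^-\subseteq\Omega^c$. Moreover,
\begin{equation}\label{e:affine}
|s(y)-(y-z)\cdot\nu|\le\eps r\qquad\text{for } y\in B(z,r/3).
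\end{equation}
\end{lem}
\begin{proof}
Take $\nu$ normal to $P(z,r)$. The caps are connected and miss $\partial\Omega$, so each lies in $\Omega$ or in $\Omega^c$. Let $k(r)\in\{0,1,2\}$ be the number of those lying in $\Omega$. The density $|\Omega\cap B(z,r)|/|B(z,r)|$ is continuous in $r$ and differs from $k(r)/2$ by at most $C\eps<1/4$. Hence $k$ is constant, and $k(r_0)=1$ by ii). The inclusions follow, after replacing $\nu$ by $-\nu$ if necessary.

Now let $y\in B(z,r/3)$ and $t:=(y-z)\cdot\nu$. If $t>\eps r$, then $B(y,t-\eps r)\subseteq B^+$. If $t\le\eps r$, then $y+(\eps r-t)\nu$ lies in the closure of $B^+$. Either way $s(y)\ge t-\eps r$. The same reasoning with $B^-$ gives $s(y)\le t+\eps r$.
\end{proof}

The next lemma provides a map $T_r^+$ that pushes inwards and a map $T_r^-$ that pushes outwards.

\begin{lem}\label{l:maps}
For $0<r\le r_0$ there are diffeomorphisms $T_r^\pm$ of $\R^N$, smooth in $(x,r)$, such that
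\begin{itemize}
\item[(a)] $T_r^\pm(x)=x$ if $|s(x)|\ge r$, and hence $T_r^\pm$ maps $\{s<r\}$ onto itself;
\item[(b)] $|T_r^\pm(x)-x|\le C\kappa r$ and $|\nabla T_r^\pm-I|+|\partial_rT_r^\pm|\le C\kappa$;
\item[(c)] if $\pm s(x)\ge-\kappa r$, then $\pm s(T_r^\pm(x))>\kappa r$.
\end{itemize}
\end{lem}
\begin{proof}
Fix a radial function $\eta\in C_c^\infty(B(0,1))$ with $\int_{\{y_N>0\}}y_N\eta(y)\,dy=1$, and let $K(y):=\eta(y)y$. By symmetry,
\begin{equation}\label{e:K}
\int_{\R^N}K\,dy=0,\qquad\int_{\{y\cdot\nu>0\}}K\,dy=\nu\quad\text{for every unit vector }\nu.
\end{equation}
We define
$$
F_r(x):=r^{1-N}\int_\Omega K\Big(\frac{y-x}{r}\Big)dy,\qquad T_r^\pm(x):=x\pm3\kappa F_r(x).
$$
Clearly $|F_r|\le Cr$, and differentiating under the integral gives $|\nabla F_r|+|\partial_rF_r|\le C$. This proves (b). For small $\kappa$ we have $|\nabla T_r^\pm-I|\le1/2$, so $T_r^\pm$ is a diffeomorphism of $\R^N$. If $|s(x)|\ge r$, then $B(x,r)$ lies in $\Omega$ or in $\Omega^c$, so $F_r(x)=0$ and (a) holds.

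By (b) and the Lipschitz continuity of $s$, it is enough to prove (c) when $|s(x)|\le C\kappa r$. Let $z\in\partial\Omega$ be a point nearest to $x$, and let $\nu$ be given by Lemma~\ref{l:flat}. Inside $B(z,r)$, the set $\Omega$ differs from the half-space $\{(y-z)\cdot\nu>0\}$ by a set of measure at most $C\eps r^N$. Therefore \eqref{e:K} gives
$$
|F_r(x)-r\nu|\le|F_r(x)-F_r(z)|+|F_r(z)-r\nu|\le C|x-z|+C\eps r\le C\kappa r.
$$
For small $\kappa$, both $x$ and $T_r^\pm(x)$ belong to $B(z,r/3)$. Applying \eqref{e:affine} at these two points, we obtain
$$
\pm s(T_r^\pm(x))\ge\pm s(x)+3\kappa F_r(x)\cdot\nu-2\eps r\ge-\kappa r+3\kappa r-C\kappa^2r,
$$
which is larger than $\kappa r$ when $\kappa$ is small.
\end{proof}

\section{Reduction to boundary energy estimates}\label{s:red}
\subsection{Variational framework}
The two problems differ only in the following choices:
$$
\begin{array}{llll}
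V(\Omega):=H_0^1(\Omega), & G:=\R^N, & T_r:=T_r^- & \text{in the Dirichlet case,}\\[3pt]
V(\Omega):=H^1(\Omega), & G:=\Omega, & T_r:=T_r^+ & \text{in the Neumann case.}
\end{array}
$$
Functions in $H_0^1(\Omega)$ are extended by zero. In both cases $V(\Omega)\subseteq H^1(G)$ and, by (c), $T_r(G)\subseteq G$. For $u\in V(\Omega)$ and $0<r\le r_0$ we set
$$u_r:=u\circ T_r\in H^1\big(T_r^{-1}(G)\big).$$
Property (c) has the following consequences.
\begin{itemize}
\item[(D)] In the Dirichlet case, $u_r$ vanishes outside $T_r^{-1}(\overline\Omega)$, a compact subset of $\{s>\kappa r\}$. Thus $u_r\in V(U)$ for every open set $U\supseteq\{s>\kappa r\}$.
\item[(N)] In the Neumann case, $T_r^{-1}(\Omega)$ contains $\{s\ge-\kappa r\}$. Thus $u_r\in V(U)$ for every open set $U\subseteq\{s\ge-\kappa r\}$.
\end{itemize}
In particular, $u_r\in V(\Omega)$ in both cases.

\begin{lem}\label{l:L2}
For $u\in V(\Omega)$ and $0<r\le r_0$ we have
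\begin{equation}\label{e:L2}
\|u_r-u\|_2\le C\kappa r\|\nabla u\|_2.
\end{equation}
Moreover, the embedding of $V(\Omega)$ in $L^2(\Omega)$ is compact.
\end{lem}
\begin{proof}
For $x\in G$, the curve $t\mapsto T_t(x)$ stays in $G$, has speed at most $C\kappa$, and tends to $x$ as $t\to0$. For $u\in C^\infty(G)\cap H^1(G)$ we thus have
$$|u_r(x)-u(x)|\le C\kappa\int_0^r|\nabla u|(T_t(x))\,dt.$$
Minkowski's inequality and the change of variables $y=T_t(x)$ give $\|u_r-u\|_{L^2(G)}\le C\kappa r\|\nabla u\|_{L^2(G)}$. This extends to $H^1(G)$ by density, and \eqref{e:L2} follows.

Compactness is classical in the Dirichlet case. In the Neumann case $T_r(\overline\Omega)$ is a compact subset of $\Omega$, so $u\mapsto u_r$ is a compact operator from $H^1(\Omega)$ to $L^2(\Omega)$ by the interior Rellich theorem. By \eqref{e:L2}, these operators converge in norm to the embedding as $r\to0$.
\end{proof}

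Both spectra are therefore discrete, and
\begin{equation}\label{e:minmax}
\sigma_n(\Omega)=\min_{\substack{S\subseteq V(\Omega)\\ \dim S=n}}\ \max_{v\in S\setminus\{0\}}\frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2}.
\end{equation}
Fix $n$ and a positive number $\Lambda\ge\sigma_n(\Omega)$. Let $S_n$ be the span of $L^2$-orthonormal eigenfunctions $\phi_1,\dots,\phi_n$ for the first $n$ eigenvalues, and put
$$
e(u):=|\nabla u|^2+\Lambda u^2,\qquad E_u(r):=\int_{W_r}e(u).
$$
By (b), both $|\nabla T_r|^2$ and $1/\det\nabla T_r$ are at most $1+C\kappa$. The chain rule and a change of variables then give
\begin{equation}\label{e:change}
\int_Ae(u_r)\le(1+C\kappa)\int_{\Omega\cap T_r(A)}e(u)\qquad\text{for every measurable }A\subseteq T_r^{-1}(G).
\end{equation}
We may assume that the factor $1+C\kappa$ is at most $2$.

\subsection{A comparison lemma}
\begin{lem}\label{l:comp}
Let $\Omega'$ be a second bounded $(\eps,r_0)$-Reifenberg-flat domain, at distance $\delta>0$ from $\Omega$ in the sense of \eqref{e:delta}. Suppose that $r:=\delta/\kappa\le r_0$ and that, for some $\tau\le1/2$,
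$$E_u(r)\le\tau\Lambda\qquad\text{for all } u\in S_n\text{ with }\|u\|_2=1.$$
Then $\sigma_n(\Omega')\le\sigma_n(\Omega)+6\tau\Lambda$.
\end{lem}
\begin{proof}
The definition of $\delta$ gives $\{s>\delta\}\subseteq\Omega'$, and in the Neumann case also $\Omega'\subseteq\{s\ge-\delta\}$. By (D) and (N), $u\mapsto u_r$ is a linear map from $S_n$ to $V(\Omega')$.

Let $u\in S_n$ with $\|u\|_2=1$. By (a), $u_r=u$ on $\{s\ge r\}\subseteq\Omega'$, and $T_r$ maps the rest of $\Omega'$ into $\{s<r\}$. Using \eqref{e:change} on that part, we find
\begin{align*}
\int_{\Omega'}|\nabla u_r|^2&\le\int_{\{s\ge r\}}|\nabla u|^2+2E_u(r)\le\sigma_n(\Omega)+2\tau\Lambda,\\
\int_{\Omega'}u_r^2&\ge\int_{\{s\ge r\}}u^2\ge1-\frac{E_u(r)}{\Lambda}\ge1-\tau.
\end{align*}
The second line shows that the map is injective. So \eqref{e:minmax}, applied in $\Omega'$, yields
\[
\sigma_n(\Omega')\le\frac{\sigma_n(\Omega)+2\tau\Lambda}{1-\tau}
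=\sigma_n(\Omega)+\tau\,\frac{\sigma_n(\Omega)+2\Lambda}{1-\tau}\le\sigma_n(\Omega)+6\tau\Lambda.\qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{l:comp} takes the place of the abstract result~\cite[Lemma 14]{LMS}, which bounds the change of an eigenvalue by a squared projection error. As stated in the arXiv version, that lemma needs a further hypothesis when the two subspaces are not nested. Indeed, consider the form $x_1^2+2x_2^2$ on the lines of the Euclidean plane with polar angles $\pi/4$ and $\pi/4+t$. The eigenvalues differ by $\frac12\sin2t$, while the squared projection errors are $O(t^2)$. Comparing Rayleigh quotients directly avoids this issue.
\end{remark}

\section{Stability estimates for Dirichlet and Neumann eigenvalues}\label{s:stab}
\subsection{Decay of the energy in boundary strips}\label{ss:decay}

\begin{prop}\label{p:decay}
For every $\alpha\in\,]0,1[$ one can choose $\kappa=\kappa(\alpha,N)$ so that, with $\ell:=\min\{r_0,\Lambda^{-1/2}\}$, every $u\in S_n$ with $\|u\|_2=1$ satisfies
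\begin{equation}\label{e:decay}
E_u(r)\le3\Lambda\Big(\frac{r}{\kappa\ell}\Big)^\alpha\qquad\text{for }0<r\le\ell.
\end{equation}
\end{prop}
\begin{proof}
Write $E:=E_u$, $Q(v,w):=\int_\Omega(\nabla v\cdot\nabla w+\Lambda vw)$ and $Q(v):=Q(v,v)$. Let $0<r\le r_0$.

\smallskip
\noindent{\sc $\diamond$ Step 1.} We test the equation with $u_r-u\in V(\Omega)$. If $u=\sum_{k\le n}c_k\phi_k$, then $Q(u,w)=\int_\Omega fw$ for all $w\in V(\Omega)$, where
$$f:=\sum_{k\le n}(\sigma_k(\Omega)+\Lambda)c_k\phi_k,\qquad\|f\|_2\le2\Lambda.$$
Since $\|\nabla u\|_2\le\Lambda^{1/2}$, estimate \eqref{e:L2} gives $|Q(u,u_r-u)|\le C\kappa\Lambda^{3/2}r$. We insert this in the identity
$$Q(u_r-u)=Q(u_r)-Q(u)-2Q(u,u_r-u).$$
As $u_r=u$ on $\Omega\setminus W_r$, we have $Q(u_r)-Q(u)=\int_{W_r}e(u_r)-E(r)$. So by \eqref{e:change},
\begin{equation}\label{e:key}
Q(u_r-u)\le(1+C\kappa)\int_{\Omega\cap T_r(W_r)}e(u)-E(r)+C\kappa\Lambda^{3/2}r.
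\end{equation}

\noindent{\sc $\diamond$ Step 2.} We deduce that
\begin{equation}\label{e:onestep}
E(\kappa r)\le C\kappa\big(E(r)+\Lambda^{3/2}r\big).
\end{equation}
In the Dirichlet case $u_r$ vanishes on $W_{\kappa r}$, so the left side of \eqref{e:key} is at least $E(\kappa r)$. The integral on the right is at most $E(r)$ by (a), and \eqref{e:onestep} follows.

In the Neumann case $T_r(W_r)\subseteq W_r\setminus W_{\kappa r}$ by (a) and (c), so the integral in \eqref{e:key} is at most $E(r)-E(\kappa r)$. The left side is nonnegative, and \eqref{e:onestep} follows again.

\smallskip
\noindent{\sc $\diamond$ Step 3.} We iterate. By \eqref{e:onestep}, the increasing function $\Phi(r):=E(r)+\Lambda^{3/2}r$ satisfies $\Phi(\kappa r)\le C_1\kappa\,\Phi(r)$, where $C_1$ depends only on $N$. Choose $\kappa\le\kappa_0(N)$ with $C_1\kappa\le\kappa^\alpha$. Given $r\le\ell$, let $k\ge0$ be the integer with $\kappa^{k+1}\ell<r\le\kappa^k\ell$. Then
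$$E(r)\le\Phi(\kappa^k\ell)\le\kappa^{k\alpha}\Phi(\ell)\le\Big(\frac r{\kappa\ell}\Big)^\alpha\Phi(\ell).$$
Finally, $\Phi(\ell)\le Q(u)+\Lambda^{3/2}\ell\le3\Lambda$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t:main}}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\kappa$ from Proposition~\ref{p:decay} and $\eps:=\kappa^2$. The spectra are discrete by Lemma~\ref{l:L2}. If $\delta=0$ the domains coincide, so let $\delta>0$. By symmetry we may assume $\sigma_n(\Omega_a)\le\sigma_n(\Omega_b)$, so that $\sigma_n(\Omega_a)\le\Lambda$. The bound on $\delta$ ensures that
$$r:=\frac\delta\kappa\le\ell\qquad\text{and}\qquad\tau:=3\Big(\frac{\delta}{\eps\ell}\Big)^\alpha\le\frac12.$$
By \eqref{e:decay}, Lemma~\ref{l:comp} applies to $\Omega=\Omega_a$ and $\Omega'=\Omega_b$ with this $\tau$. Its conclusion is \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:lms}]
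Apply Lemma~\ref{l:flat} at a point $z\in\partial\Omega_a$ with $r=r_0$. Every segment joining the two caps meets $\partial\Omega_a$, so the orthogonal projection of $\partial\Omega_a$ on $P(z,r_0)$ contains a disk of radius $r_0/2$. Hence $r_0^{N-1}\le CL$, and the factor $nL$ can be inserted in \eqref{e:main} at the cost of a constant $C(r_0,N)$.

It remains to bound $\Lambda\ell^{-\alpha}\le\Lambda(r_0^{-\alpha}+\Lambda^{\alpha/2})$. For (i), domain monotonicity allows the choice $\Lambda=\gamma_n$, and then $\Lambda\ell^{-\alpha}\le(1+r_0^{-\alpha})\gamma_n(1+\gamma_n^{N/2})$. For (ii), take $\Lambda=(1+\sqrt{\mu_n^*})^2$. Then $\Lambda\ell^{-\alpha}\le(1+r_0^{-\alpha})(1+\sqrt{\mu_n^*})^3$, and $3\le2\gamma(N)+2$. In both cases $\delta_0:=6^{-1/\alpha}\eps\ell$ has the stated dependence.
\end{proof}

\begin{remark}\label{r:dim}
A comment after~\cite[Theorem 5]{LMS} suggests that the flatness threshold there is independent of $N$. However, the decay estimates on which that paper rests (its Theorem 12, Proposition 16 and Remark 17) require a threshold that depends on $N$. To see this, fix a small $t>0$ and consider the cone $\Gamma:=\{x_N>t(2|x|-|x_1|)\}$. Both $\Gamma$ and its exterior are Reifenberg-flat with constant $O(t)$, uniformly in $N$. As $N\to\infty$, the normalized measure of the unit sphere $\mathbb S$ concentrates at $x_N=0$, and that of $\mathbb S\cap\Gamma$ concentrates at the two values $x_1=\pm2t^2/(1+t^2)$. Test with a cut-off function of $x_N$, and with an odd function of $x_1$, each constant near the values in question. This shows that the first Dirichlet eigenvalue of $\mathbb S\setminus\overline\Gamma$ and the first nonzero Neumann eigenvalue of $\mathbb S\cap\Gamma$ tend to $0$. The corresponding homogeneous harmonic functions have degrees tending to $0$, whereas those estimates exclude degrees much below $1$.
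\end{remark}

\subsection{The Lipschitz case}
Under the cone condition one field of directions serves at all scales, and no energy estimate is needed. The map below is essentially that of Burenkov and Davies~\cite{BD}.

\begin{proof}[Proof of Theorem~\ref{t:lip}]
Assume $\delta>0$, and let $s$ be the signed distance of $\Omega_a$. Choose a maximal family $z_1,\dots,z_m\in\partial\Omega_a$ with mutual distances at least $\rho/2$, so that $m\le C(N,\rho,R)$. Let $\nu_i$ be the direction of the cone at $z_i$. Take smooth functions $0\le\varphi_i\le1$ that equal $1$ on $B(z_i,\rho)$, vanish outside $B(z_i,2\rho)$, and satisfy $|\nabla\varphi_i|\le2/\rho$. Set
$$
\beta:=\sin\min\{\theta,\pi/2\},\qquad h:=\frac{2\delta}{\beta},\qquad T(x):=x+h\sum_{i=1}^m\varphi_i(x)\nu_i.
$$
Choose $\delta_0$ so that $mh\le\rho/4$. Then $|\nabla T-I|\le2mh/\rho\le1/2$, and $T$ is a diffeomorphism of $\R^N$.

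Let $x\in\Omega_a$ and $|w|<\beta$. Starting from $x$, add one at a time the vectors $h\varphi_i(x)(\nu_i+w)$ for which $\varphi_i(x)\ne0$. The $i$-th vector belongs to the cone at $z_i$. All intermediate points are within $2mh\le\rho/2$ of $x$, hence in $B(z_i,3\rho)$ for each such $i$. By the cone condition we never leave $\Omega_a$. As $w$ is arbitrary,
$$s(T(x))\ge2\delta\sum_{i=1}^m\varphi_i(x).$$
If $s(x)<\rho/2$, some $\varphi_i(x)$ equals $1$, so $s(T(x))\ge2\delta$. Otherwise $s(T(x))\ge\rho/2-mh\ge h\ge2\delta$. Therefore $T(\Omega_a)\subseteq\{s>\delta\}\subseteq\Omega_b$.

It follows that $u\mapsto u\circ T^{-1}$ maps $H_0^1(\Omega_a)$ injectively into $H_0^1(\Omega_b)$. By a change of variables, it multiplies Rayleigh quotients by at most $1+C(\rho,\theta,N,R)\delta$. Since $\lambda_n(\Omega_a)\le\gamma_n$, the min-max principle gives
$$\lambda_n(\Omega_b)-\lambda_n(\Omega_a)\le C(\rho,\theta,N,R)\gamma_n\delta.$$
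The hypotheses are symmetric in the two domains, so the proof is complete.
\end{proof}

\end{document}
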